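\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Tunneling into quantized Hall states near half filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the one-electron Green's function of the quantized Hall states at $\nu=p/(2p+1)$ for large $p$, in the saddle-point approximation to the Chern-Simons theory. At $\nu=1/2$ this approximation gives the known spectral weight $e^{-\omega_0/|\omega|}$. We obtain in closed form the scaling law that replaces it when the composite fermions have a cyclotron energy $\omega_c$. The pseudogap ends in a peak at $\omega_b=(2/\pi)\sqrt{\omega_0\omega_c}$, of weight $\exp(-2.06\sqrt{\omega_0/\omega_c})$. The electron can lower its energy further, to $\omega_b/2$, by dividing into two clouds of charge close to $e/2$. Both energies vanish as $p^{-1/2}$ and lie far below the threshold estimated from $2p+1$ separated quasiparticles.
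\end{abstract}
\maketitle

A strong perpendicular magnetic field leaves the electrons of a two-dimensional layer with only their Coulomb repulsion to set the scale of energy. The low-lying excitations are then very different from electrons, and the difference shows directly in tunneling, which forces a whole electron into the layer. In GaAs double wells the current is almost completely suppressed at low bias over a broad range of filling factors $\nu$ \cite{Jim}. More recently, tunneling spectroscopy of graphene has resolved sharp resonances at the quantized Hall fractions $\nu=p/(2p+1)$ \cite{Hu}.

For $\nu=1/2$, He, Platzman, and Halperin (HPH) \cite{HPH} predicted a spectral weight $A(\omega)\sim e^{-\omega_0/|\omega|}$ with $\omega_0=\pi e^2/2\epsilon l_c$, where $l_c$ is the magnetic length and $\epsilon$ the dielectric constant. Kim and Wen \cite{KW} obtained this form from an instanton of the Chern-Simons theory \cite{HLR}. It also follows from the hydrodynamics of charge spreading, and has been extended to partial spin polarization \cite{CSL}. For $\nu=p/(2p+1)$, HPH estimated a threshold slightly above the energy of $2p+1$ separated quasiparticles, which depends only weakly on $p$. They expected a crossover near half filling but did not calculate it. Later work on the first few fractions described the electron as a bound complex of composite fermions \cite{JP}. Yue and Stern \cite{YS} found discrete peaks in mean-field theory, and treated the limit $\nu\to1/2$ separately by a linked cluster expansion. To our knowledge the two regimes have not been connected.

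In this paper we calculate the crossover. The result is a closed formula, Eq.~(\ref{main}), which contains the HPH law as a limit and determines where that law ends, with what weight, and how the end is approached. We also find that the threshold estimate fails at large $p$. We use the saddle-point approximation of Ref.~\cite{KW}, but we do not assume that the fermions respond linearly to the flux of the added electron. Our results are the leading large-$p$ asymptotics within that approximation. They are not theorems about the microscopic Hamiltonian.

Let $A_\pm(\omega)$ be the spectral weights for adding and removing an electron at the origin, with $\hbar=1$. The imaginary time Green's functions, and the current between two distant layers at zero temperature, are
\begin{equation}
G_\pm(\tau)=\int_0^\infty d\omega\,A_\pm(\omega)e^{-\omega\tau},\qquad
I(V)\propto\int_0^{eV}d\omega\,A_+(\omega)A_-(eV-\omega).
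\label{def}
\end{equation}
At $\nu=p/(2p+1)$ the composite fermions, of mass $m^*$, fill $p$ Landau levels \cite{Jain,HLR}. Their magnetic length is $l_*=l_c\sqrt{2p+1}$, their cyclotron energy is $\omega_c=1/m^*l_*^2$, and their cyclotron radius is $R_c=k_Fl_*^2$, with $k_F=m^*v_F\approx1/l_c$. We measure energies from the middle of the gap, $\mu=p\omega_c$. The limit of interest is $p\to\infty$ at fixed $m^*$ and fixed $\omega_c\tau$.

The scale of the answer can be anticipated from a crude argument. An added electron brings two quanta of Chern-Simons flux. Suppose that its charge and flux occupy a disc of radius $R\ll R_c$. A cyclotron orbit which encloses the whole disc, or none of it, acquires no phase modulo $2\pi$. Only the orbits that cut through the disc are disturbed. There are about $k_FR$ of these at the Fermi energy, and each costs an energy of order $\omega_c$. The sum $e^2/\epsilon R+k_FR\,\omega_c$ is smallest at $R\sim l_c\sqrt p$, where it is of order $\sqrt{\omega_0\omega_c}$. The charge should therefore stop spreading long before it separates into quasiparticles. Aleiner, Baranger, and Glazman \cite{ABG} found a related arrest of spreading for ordinary electrons in a weak field.

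To make this quantitative, let $\rho(\mathbf r,t)$ be the excess density, which produces a Chern-Simons field $-4\pi\rho$. The electron operator creates a fermion and multiplies the wave function by $\prod_i e^{-2i\varphi_i}$, where $\varphi_i$ are the polar angles of the other fermions. This factor is equivalent to an infinitely thin solenoid of flux $4\pi$, present for imaginary times $0<t<\tau$. The fermions thus see an extra vector potential with
\begin{equation}
\nabla\times\mathbf a=4\pi[\Theta(t)\delta(\mathbf r)-\rho(\mathbf r,t)],
\label{curl}
\end{equation}
where $\Theta=1$ for $0<t<\tau$ and $\Theta=0$ otherwise. Integrating out the fermions gives the action
\begin{equation}
S=S_F[\mathbf a,u]-\int dt\,d^2r\,u\,(n_e+\rho)+\frac12\int dt\int_q V_q|\rho_q|^2 .
\label{action}
\end{equation}
Here $e^{-S_F}$ is the free fermion determinant relative to that of the uniform state, $n_e$ is the mean density, and the potential $u$ enforces the definition of $\rho$. We write $V_q=2\pi e^2/\epsilon q$ and $\int_q=\int d^2q/(2\pi)^2$. The approximation is to put $G_+=e^{-C(\tau)}$, where $C$ is the value of $S$ at its circularly symmetric saddle point. It omits fluctuations about that point, and the propagator of the one added fermion, which supplies a prefactor. We first set $u=0$ and restore it below.

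For a symmetric field, $\mathbf a=\alpha(r,t)\hat{\boldsymbol\varphi}/r$, the angular momentum $j$ of each fermion is conserved. The determinant factors into radial problems
\begin{equation}
h_j(t)=\frac{p_r^2}{2m^*}+\frac{[\,j-r^2/2l_*^2-\alpha(r,t)]^2}{2m^*r^2},
\label{hj}
\end{equation}
each holding a fixed number $N_j$ of fermions. For $\alpha=0$ the levels of $h_j$ are spaced by $\omega_c$, with $\mu$ halfway between two of them. The flux shifts some levels by as much as their spacing, so it is not a small perturbation. We assume instead that $\alpha$ varies on a length much greater than $1/k_F$, and much greater than the displacement it causes in the classical turning points. We shall verify both conditions for the solution.

Let $\sum_kU_{jk}(t)e^{ik\vartheta}$ be the perturbation $-\mathbf v\cdot\mathbf a$ along the cyclotron orbit of angular momentum $j$ and energy $\mu$. If the orbital angle $\vartheta$ is measured from a turning point, $U_{jk}=U_{j,-k}$ is real. Under our assumptions $U_{jk}$ is the matrix element between any two levels $n$ and $n+k$ near $\mu$, independent of $n$. Each radial problem can then be bosonized, as in the X-ray edge problem \cite{SS} and in earlier treatments of high Landau levels \cite{Bos}. The operators $\hat d_k^\dagger=k^{-1/2}\sum_n\hat f^\dagger_{n+k}\hat f_n$, $k>0$, are canonical bosons, and the Hamiltonian of channel $j$ is
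\begin{equation}
\hat H_j=E_j(t)+\sum_{k>0}k\omega_c(\hat d_k^\dagger+\lambda_k)(\hat d_k+\lambda_k),
\qquad \lambda_k=\frac{U_{jk}}{\sqrt k\,\omega_c}.
\label{osc}
\end{equation}
Here $E_j(t)$ is the sum of the lowest $N_j$ levels of $h_j(t)-\mu$. Each displaced oscillator contributes exactly $\int(d\Omega/2\pi)\,|\lambda_k(\Omega)|^2k\omega_c\Omega^2/(\Omega^2+k^2\omega_c^2)$ to the action.

The energy $E_j$ involves the whole Fermi sea. Let $\varepsilon_j(N)$ be the energy of the classical orbit of $h_j(t)$ that encloses a phase space area $2\pi N$. The levels are $\varepsilon_j(n+\frac12)$, and $\varepsilon_j$ passes through $\mu$ with slope $\omega_c$ at $N=N_j-U_{j0}/\omega_c$. Dividing the integral over $N$ at this point, we have
\begin{equation}
E_j\approx\int_0^{N_j}dN\,[\varepsilon_j(N)-\mu]
=\int\frac{dr\,dp_r}{2\pi}\min(h_j-\mu,0)+\frac{U_{j0}^2}{2\omega_c}.
\label{TF}
\end{equation}
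The first term, integrated over $j$, is the Thomas-Fermi energy. The shift $j\to j+\alpha(r,t)$ removes $\alpha$ from it, so the large diamagnetic and paramagnetic energies cancel to all orders. The solenoid carries a whole number of flux quanta and can be gauged away. Hence the gradient corrections to this term involve only the regular field $-4\pi\rho$. The leading one is Landau diamagnetism, of order $\omega_c+\int d^2r\,\rho^2/m^*$, which will prove negligible. The last term of Eq.~(\ref{TF}) has the form of an oscillator contribution with $k=0$, and therefore
\begin{equation}
S_F=\frac1{2\omega_c}\sum_j\sum_{k=-\infty}^\infty\int\frac{d\Omega}{2\pi}\,
\frac{\Omega^2|U_{jk}(\Omega)|^2}{\Omega^2+k^2\omega_c^2}.
\label{SF}
\end{equation}

An orbit with guiding center $\mathbf X$ has $j=(X^2-R_c^2)/2l_*^2$, so $\sum_j\to\int d^2X/2\pi l_*^2$. Up to a phase, a Fourier component $a_q$ contributes $v_Fa_qJ_k'(qR_c)e^{i\mathbf q\cdot\mathbf X}$ to $U_{jk}$, where $J_k$ is a Bessel function. By Eq.~(\ref{curl}), $|a_q|=4\pi|\Theta-\rho_q|/q$. Parseval's theorem in $\mathbf X$ now gives
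\begin{align}
S&=\frac12\int\frac{d\Omega}{2\pi}\int_q\left[V_q|\rho_q|^2+W(q,\Omega)|\Theta-\rho_q|^2\right],
\label{S}\\
W(q,\Omega)&=\frac{16\pi p\,\omega_c}{q^2}\sum_k\frac{\Omega^2J_k'(qR_c)^2}{\Omega^2+k^2\omega_c^2}.
\label{W}
\end{align}
The kernel is the familiar semiclassical transverse response \cite{Simon}. The derivation shows that it governs a flux of several quanta as well as an infinitesimal one.

This conclusion can be tested against an exact solution. Put $\rho=0$ and turn on a solenoid of $s\le p$ flux quanta adiabatically, so that $\Theta=s/2$. The levels of Eq.~(\ref{hj}) become $\omega_c[n+\frac12+\max(0,s-j)]$, with $0\le n<N_j=p-\max(0,-j)$ occupied. Exactly $p$ fermions end in each of the first $s$ empty Landau levels, at a cost $p\,\omega_c\sum_{i=1}^s(i-\frac12)=s^2p\,\omega_c/2$. Since $\int_0^\infty dy\,J_1(y)^2/y=1/2$, Eq.~(\ref{S}) gives the energy $(s^2/8)\int_qW(q,0)=s^2p\,\omega_c/2$, in agreement for every $s$.

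For $qR_c\gg1$ we may use $J_k'(y)^2\approx[1-(-1)^k\sin2y]/\pi y$. With $x=\pi|\Omega|/\omega_c$, the sum of $\Omega^2/(\Omega^2+k^2\omega_c^2)$ over $k$ is $x\coth x$, and the alternating sum is $x/\sinh x$. Thus
\begin{equation}
w(q,\Omega)\equiv\frac{W}{V_q}
=\frac{|\Omega|}{\beta q^2}\,\frac{\cosh x-\sin2qR_c}{\sinh x},
\qquad \beta=\frac{e^2l_c}{4\epsilon}.
\label{w}
\end{equation}
For $\Omega\lesssim\omega_c$ the two terms of Eq.~(\ref{S}) are comparable at the wave vector $q_0=\sqrt{\omega_c/\pi\beta}$. Both $q_0/k_F$ and $1/q_0R_c$ are of order $p^{-1/2}$.

We can now restore $u$. It adds $u_qJ_k(qR_c)e^{i\mathbf q\cdot\mathbf X}$ to $U_{jk}$, again up to a phase, and $\int d^2r\,(n_eu-m^*u^2/4\pi)$ to the Thomas-Fermi energy. Define $\eta=\sum_k\Omega^2J_k^2/(\Omega^2+k^2\omega_c^2)$, which is $O(1/qR_c)$ at the frequencies of interest. By the Schwarz inequality, eliminating $u$ increases the bracket in Eq.~(\ref{S}) by at most
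\begin{equation}
\frac{2}{1-\eta}\left[\frac{2\pi}{m^*}|\rho_q|^2+\eta\,W|\Theta-\rho_q|^2\right].
\end{equation}
At $q\sim q_0$ this is a relative correction of order $p^{-1/2}$. The estimate fails for $q\lesssim1/R_c$. These components, however, can be left unrelaxed, with the added fermion supplying the charge $\rho_q=\Theta$, at a cost in action of only $\tau e^2/\epsilon R_c=O(1)$.

The minimum of Eq.~(\ref{S}) is at $\rho_q(\Omega)=\Theta(\Omega)\,w/(1+w)$. Since $|\Theta(\Omega)|^2=2(1-\cos\Omega\tau)/\Omega^2$,
\begin{equation}
C(\tau)=\frac{e^2}{\pi\epsilon}\int_0^\infty d\Omega\,\frac{1-\cos\Omega\tau}{\Omega^2}
\int_0^\infty dq\,\frac{w}{1+w}.
\label{C}
\end{equation}
The action is even under reversal of the flux, so $G_-=G_+$. Because $q_0R_c\to\infty$, the phase $\theta=2qR_c$ can be treated as independent of $q$ and averaged over. At fixed $\theta$ the integral over $q$ is $(\pi/2)\sqrt{\Omega/\beta}\,(\coth x-\sin\theta/\sinh x)^{1/2}$. The average of the last factor is Laplace's integral for the Legendre function $P_{1/2}(\coth x)$. Using $\omega_0=\pi e^4/8\epsilon^2\beta$, we reach our main result,
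\begin{equation}
C(\tau)=\sqrt{\frac{2\omega_0}{\pi}}\int_0^\infty d\Omega\,
\frac{1-\cos\Omega\tau}{\Omega^{3/2}}\,
P_{1/2}\!\left(\coth\frac{\pi\Omega}{\omega_c}\right).
\label{main}
\end{equation}
This is a universal function of $\omega_c\tau$ multiplied by the large number $\Lambda=\sqrt{\omega_0/\omega_c}\propto p^{1/2}$.

It remains to check the assumptions. The solution has a core of radius $1/q_0$. The term $\sin2qR_c$ adds faint rings at $r=2R_c,4R_c,\dots$, no narrower than the core. From $\alpha=2r\int dq\,J_1(qr)(\Theta-\rho_q)$ we find $\alpha=O(1)$ in the core and $\alpha=O(\sqrt{q_0R_c})=O(p^{1/4})$ in the rings. Turning points in these regions move by about $\alpha/k_F$, which is at most a fraction of order $p^{-1/4}$ of the length $1/q_0$. Both conditions therefore hold. The diamagnetic energy is of order $q_0^2/m^*\sim\omega_c$, except shortly after insertion and before removal, when the cloud is small. Those intervals, and the channels with $j=O(1)$, contribute only powers of $\ln p$. All these corrections to $C$ are small compared with $\Lambda$.

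Equation (\ref{main}) has a simple interpretation. With $y=e^{-x}$, the quantity averaged over $\theta$ is $|1+iye^{i\theta}|/\sqrt{1-y^2}$, so that
\begin{equation}
P_{1/2}(\coth x)=(1-y^2)^{-1/2}\sum_{n\ge0}\binom{1/2}{n}^{2}y^{2n}\equiv\sum_{n\ge0}c_ny^{2n},
\end{equation}
with $c_n=1,\frac34,\frac{33}{64},\frac{107}{256},\dots$. Now $y^{2n}=e^{-n\Omega t_c}$, where $t_c=2\pi/\omega_c$ is the cyclotron period. Integrating term by term with $\int_0^\infty d\Omega\,\Omega^{-3/2}(1-e^{-\gamma\Omega})=2\sqrt{\pi\gamma}$, we obtain
\begin{equation}
C(\tau)=2\sqrt{\omega_0}\sum_{n\ge0}c_n
\left[\left(\sqrt{\tau^2+n^2t_c^2}+nt_c\right)^{1/2}-(2nt_c)^{1/2}\right].
\label{series}
\end{equation}
The term $n=0$ is the HPH exponent $2\sqrt{\omega_0\tau}$ \cite{note}. The other terms are positive, and describe the return of the disturbance after $n$ cyclotron periods. For $\tau\ll t_c$,
\begin{equation}
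C(\tau)=2\sqrt{\omega_0\tau}+\frac{\Lambda(\omega_c\tau)^2}{8\pi^{3/2}}\sum_{n\ge1}\frac{c_n}{n^{3/2}}+\cdots,
\label{short}
\end{equation}
where the sum is approximately $1.217$.

The long time behavior comes from small $x$, where
\begin{equation}
P_{1/2}(\coth x)=\frac{2\sqrt2}{\pi\sqrt x}\left[1+\frac{x^2}{8}\ln\frac1x+O(x^2)\right].
\end{equation}
In Eq.~(\ref{main}) the leading term gives a part linear in $\tau$. The remainder tends to a constant, and the logarithm fixes the rate of approach:
\begin{align}
C(\tau)&=\omega_b\tau+z\Lambda-\frac{\pi\Lambda}{4\omega_c\tau}+\cdots,
\qquad \omega_b=\frac2\pi\sqrt{\omega_0\omega_c},
\label{long}\\
z&=\sqrt2\int_0^\infty\frac{dx}{x^{3/2}}\left[P_{1/2}(\coth x)-\frac{2\sqrt2}{\pi\sqrt x}\right].
\end{align}
The Euler-Maclaurin formula applied to Eq.~(\ref{series}) gives the more convenient form $z=8/\pi-4\sqrt\pi\sum_{n\ge1}(c_n\sqrt n-4\pi^{-3/2})\approx2.06$.

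To identify the spectrum, note that $w$ is a sum of terms $\Omega^2/(\Omega^2+k^2\omega_c^2)$ with nonnegative coefficients, and grows without bound with $\Omega$. It follows that $(1+w)^{-1}=\sum_ir_i\omega_i^2/(\Omega^2+\omega_i^2)$ with $r_i(q)>0$, where the $\omega_i(q)$ are the collective mode frequencies. Equation (\ref{C}) becomes
\begin{equation}
C(\tau)=\omega_b\tau+\int_qV_q\sum_i\frac{r_i}{2\omega_i}\left(1-e^{-\omega_i\tau}\right).
\label{spec}
\end{equation}
The second term is the linked cluster expression of HPH, for the density response $\chi=1/[V_q(1+w)]$. The first is the energy of the arrested cloud. It does not appear in their treatment, where the corresponding constant is fixed by the ground state energy. On expanding $e^{-C}$ in powers of $e^{-\omega_i\tau}$, we see that $A_\pm$ is nonnegative, vanishes below $\omega_b$, and begins with a peak $Z\delta(\omega-\omega_b)$ of weight
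\begin{equation}
Z\sim\exp\left(-2.06\sqrt{\omega_0/\omega_c}\right).
\label{Z}
\end{equation}
Here and in Eq.~(\ref{A}), $\sim$ means that the logarithms agree to leading order in $\Lambda$.

Above the peak we average $A_\pm$ over an interval small compared with $\omega_b$ and invert the Laplace transform by steepest descent, which gives $-\ln A_\pm=\max_\tau[C(\tau)-\omega\tau]$. By Eq.~(\ref{spec}), $C'(\tau)$ decreases monotonically to $\omega_b$, and it diverges as $\tau\to0$. There is thus one maximum for each $\omega>\omega_b$. The Laplace transform of the current is proportional to $e^{-2C}$, and so
\begin{equation}
A_\pm(\omega)\sim\exp\left[-\frac{\omega_0}{\omega}F\!\left(\frac{\omega_b}{\omega}\right)\right],\qquad
I\sim\exp\left[-\frac{4\omega_0}{eV}F\!\left(\frac{2\omega_b}{eV}\right)\right].
\label{A}
\end{equation}
The function $F(\xi)$ is determined for $0\le\xi\le1$ by Eq.~(\ref{main}) and contains no parameters. From Eqs.~(\ref{short}) and (\ref{long}),
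\begin{equation}
F(\xi)=\begin{cases}1+0.106\,\xi^3+\cdots,&\xi\to0,\\[2pt]
(2/\pi)\left[z-\sqrt{2(1-\xi)}+\cdots\right],&\xi\to1.\end{cases}
\end{equation}
The HPH law therefore holds in a quantized Hall state throughout the range $\omega_b\ll\omega\ll\omega_0$. At $\omega_b$, where it is cut off, the exponent has grown only by the factor $F(1)\approx1.31$.

The peak is the lowest state that can be reached with every $N_j$ conserved, but it is not the lowest state with one extra electron. Equation (\ref{S}) holds for a solenoid with any fixed whole number of quanta. Take a static solenoid with one quantum. It can be gauged away, leaving a Hartree state with a regular field. Replacing $\Theta$ by $1/2$, we find that this state has energy $\omega_b/4$. To satisfy the constraint at $q=0$, add $\sigma=0$ or $1$ fermions and a small flux $-2\pi\delta$, spread over distances beyond $R_c$, at a cost $O(\omega_c)$. This flux expels $p\delta$ fermions from the filled levels, so the constraint reads $\sigma-p\delta=(1+\delta)/2$. The charge of the cloud is therefore $e(p+\sigma)/(2p+1)$. Two distant clouds, one of each kind, have total charge $e$ and energy $\omega_b/2$. The same holds for a hole. To leading order the Hartree ground state energies then obey
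\begin{equation}
E_{N+1}+E_{N-1}-2E_N\le\omega_b\propto p^{-1/2}.
\label{gap}
\end{equation}
Separated quasiparticles would give $(2p+1)\omega_c$, which is independent of $p$. The repulsion between quasiparticles assumed in the threshold estimate of Ref.~\cite{HPH} thus does not hold at large $p$. This agrees with the trend found numerically by Gattu and Jain \cite{GJ}, whose quasiparticle molecules grow along the sequence of fractions.

Fluctuations about the saddle point transfer fermions between the channels $j$. They should turn the peak into a resonance, with a tail reaching down to the two-cloud states. We have not calculated this tail, and Eq.~(\ref{gap}) is only an upper bound on where the spectrum begins. The strength of the fluctuations is measured by $g=(q_0l_*)^2=1/\pi m^*\beta$. For Coulomb interactions they make $m^*$ grow logarithmically, and Stern and Halperin \cite{Stern} obtained the transport gap $E_g\approx\omega_0/[(2p+1)\ln(2p+1)]$ at large $p$. The renormalized coupling, $g\approx2/\ln(2p+1)$, then tends to zero. We therefore expect, but have not shown, that our formulas remain asymptotically correct with $\omega_c$ replaced by $E_g$. In that case
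\begin{equation}
\omega_b\approx\left(\frac2\pi\frac{e^2}{\epsilon l_c}E_g\right)^{1/2}
\approx\frac{e^2/\epsilon l_c}{\sqrt{(2p+1)\ln(2p+1)}}.
\label{phys}
\end{equation}

The first form of Eq.~(\ref{phys}) relates a feature of the tunneling spectrum to the activation gap with no adjustable constant. A test requires a temperature well below $E_g$, a mean free path longer than $2\pi R_c$, and a second layer or gate farther away than $1/q_0$. Our corrections decrease slowly with $p$, and we have not determined the prefactors, so we do not claim numerical accuracy for the first few fractions. The calculation also leaves open why the exponent measured near $\nu=1/2$ is smaller than the predicted one, a discrepancy noted in Ref.~\cite{HPH}.

In summary, we have extended the saddle-point theory of tunneling at $\nu=1/2$ to the quantized Hall states that converge on it. The law $e^{-\omega_0/|\omega|}$ is the high-energy limit of a universal scaling form, which ends in a peak at $(2/\pi)\sqrt{\omega_0\omega_c}$. The tunneling gap closes at least as fast as $|\nu-1/2|^{1/2}$, because the added charge stays in compact clouds instead of dividing into elementary quasiparticles.

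\begin{thebibliography}{99}
\bibitem{Jim} J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. {\bf 69}, 3804 (1992).
\bibitem{Hu} Y. Hu {\it et al.}, Nat. Phys. {\bf 21}, 716 (2025).
\bibitem{HPH} S. He, P. M. Platzman, and B. I. Halperin, Phys. Rev. Lett. {\bf 71}, 777 (1993).
\bibitem{KW} Y. B. Kim and X.-G. Wen, Phys. Rev. B {\bf 50}, 8078 (1994); arXiv:cond-mat/9401032.
\bibitem{HLR} B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{CSL} L. S. Levitov and A. V. Shytov, arXiv:cond-mat/9607136; D. Chowdhury, B. Skinner, and P. A. Lee, arXiv:1709.06091 and arXiv:1712.02357.
\bibitem{JP} J. K. Jain and M. R. Peterson, Phys. Rev. Lett. {\bf 94}, 186808 (2005); M. Gattu, G. J. Sreejith, and J. K. Jain, arXiv:2312.07114; S. Pu {\it et al.}, arXiv:2312.06779.
\bibitem{YS} X. Yue and A. Stern, ``Electronic excitations in the bulk of fractional quantum Hall states,'' Phys. Rev. B {\bf 110} (2024).
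\bibitem{Jain} J. K. Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989).
\bibitem{ABG} I. L. Aleiner, H. U. Baranger, and L. I. Glazman, Phys. Rev. Lett. {\bf 74}, 3435 (1995).
\bibitem{SS} K. D. Schotte and U. Schotte, Phys. Rev. {\bf 182}, 479 (1969).
\bibitem{Bos} L. S. Levitov and A. V. Shytov, arXiv:cond-mat/9510006, which treats tunneling of ordinary electrons in a weak field; H. Westfahl, Jr., A. H. Castro Neto, and A. O. Caldeira, Phys. Rev. B {\bf 55}, R7347 (1997).
\bibitem{Simon} S. H. Simon and B. I. Halperin, Phys. Rev. B {\bf 48}, 17368 (1993).
\bibitem{note} The preprint of Ref.~\cite{KW} quotes a constant twice as large as $\omega_0$, but the integral in its Eq.~(18) evaluates to $2\sqrt{\omega_0\tau}$.
\bibitem{GJ} M. Gattu and J. K. Jain, arXiv:2505.22782.
\bibitem{Stern} A. Stern and B. I. Halperin, Phys. Rev. B {\bf 52}, 5890 (1995).
\end{thebibliography}
\end{document}
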